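\documentclass{article}

\usepackage{latexsym,amssymb}
\title{\bf Short proofs of two theorems on a generalized character which counts $p$-elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}

\medskip
For a finite group $G$ and a prime $p$, G.R. Robinson has studied the class function $\Psi_{1,p,G}$ which counts the $p$-elements commuting with a given $p$-regular element, and is zero elsewhere. He expressed the corresponding virtual projective module $P_{1,p,G}$ in terms of the Steinberg virtual modules of the groups $N_{G}(Q)/Q$, for $p$-subgroups $Q$ of $G$. He also showed that $P_{1,p,G}$ is a module, for all $p$ and all $q$, when $G$ is ${\rm PSL}(2,q)$ or ${\rm SL}(2,q)$.

\medskip
We give short proofs of both theorems. The first comes from a single pairing of chains of $p$-subgroups. The second comes from one formula, valid for all $p$ and $q$, for the multiplicities of the projective indecomposables in $P_{1,p,G}$. It needs no block theory, character tables or decomposition matrices, and the prime $2$ needs no separate treatment.
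\end{abstract}

\section{Notation and Introduction} %1

\medskip
Throughout, $G$ is a finite group, $p$ is a prime, and $(\mathbb{K},R,\mathbb{F})$ is a $p$-modular system, with $R$ complete, which is splitting for all subgroups of $G$. Modules are finitely generated, and $RG$-modules are $R$-free. We write $g_{p^{\prime}}$ for the $p^{\prime}$-part of $g \in G$, and $H_{p^{\prime}}$ for the Hall $p^{\prime}$-subgroup of an Abelian group $H$. The fixed space of a subgroup $H$ on a module $V$ is $V^{H}$, and $\langle \alpha,1 \rangle_{H}$ is the average over $H$ of a function $\alpha$.

\medskip
Following Robinson [9], we put $\Psi_{1,p,G}(y) = 0$ if $y$ is $p$-singular, and
$$\Psi_{1,p,G}(y) = |\{ x \in C_{G}(y) : x \mbox{ is a $p$-element} \}|$$
if $y$ is $p$-regular. It is conjectured in [9] that a projective $RG$-module affords $\Psi_{1,p,G}$. The two principal results of that paper are the following.

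\medskip
The first ([9], Theorem 11.3, with Corollary 11.4) is an explicit formula, for arbitrary $G$, for the virtual projective module $P_{1,p,G}$ affording $\Psi_{1,p,G}$. The proof in [9] uses successive cancellations in an auxiliary complex, a passage to the complex of normal chains, and a further application of the outcome in each $N_{G}(Q)/Q$. The corollary uses Webb's inversion formula. In Section 2 we read off both statements from one pairing.

\medskip
The second ([9], Theorem 14.1 and Corollary 14.2) is the conjecture for ${\rm PSL}(2,q)$ and ${\rm SL}(2,q)$. The proof in [9] draws on strongly $p$-embedded subgroups, Brauer's Second and Third Main Theorems, work of Erdmann and Landrock on $2$-blocks, and Burkhardt's decomposition matrices. The case $p=2$ with $q$ a power of $2$ is worked out again in [10], from Steinberg's tensor product theorem. Our proof, in Sections 3 and 4, rests on the partition of ${\rm PSL}(2,q)$ into Abelian subgroups. We use no result of [9] or [10], and we do not settle the conjecture for general $G$.

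\medskip
From modular representation theory we need the following basic facts (see Part III of [11]). A virtual projective $RG$-module is determined by its character $\Theta$, and $\Theta$ is zero on $p$-singular elements. The projective indecomposable module associated to an irreducible Brauer character $\phi$ has character $\theta_{\phi} = \sum_{\chi} d_{\chi\phi}\chi$, where the $d_{\chi\phi}$ are the decomposition numbers. The coefficient of $\theta_{\phi}$ in $\Theta$ is $|G|^{-1}\sum_{y}\Theta(y^{-1})\phi(y)$, the sum being over $p$-regular $y$.

\medskip
Two more definitions are needed to state the formula. For a finite group $H$, let $\Delta_{n}(H)$ be the $H$-set of chains $Q_{1} < \ldots < Q_{n}$ of non-trivial $p$-subgroups of $H$, so that $\Delta_{0}(H)$ consists of the empty chain. The \emph{Steinberg virtual module} is the alternating sum of permutation modules
$${\rm St}_{p}(H) = \sum_{n \geq 0} (-1)^{n} R\Delta_{n}(H)$$
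in the Green ring of $RH$. By a theorem of Webb [13], it is a difference of projective modules. Next, if $Q$ is a normal $p$-subgroup of $N$ and $M$ is a projective $R[N/Q]$-module, then $P[M]$ denotes the projective cover of $M$ as an $RN$-module. We extend this notation additively. Webb's theorem is what gives a meaning to the terms $P[{\rm St}_{p}(N_{G}(Q)/Q)]$ of the formula, and we use it for nothing else.

\section{A pairing of chains, and the formula for $P_{1,p,G}$} %2

\medskip
The character of $P[M]$ was found by Reynolds [8]. We include a proof.

\medskip
\noindent {\bf Lemma 2.1:} \emph{With $N$, $Q$ and $M$ as above, the trace of a $p$-regular element $y \in N$ on $P[M]$ is $|C_{Q}(y)|$ times its trace on $M$.}

\medskip
\noindent {\bf Proof:} Let $X = P[M]$, and let $I$ be the augmentation ideal of $RQ$. The projective $R[N/Q]$-module $X/IX$ has the same head as $M$, so is isomorphic to $M$. As the order of $y$ is a unit in $R$, we may write $X = W \oplus IX$ as an $R\langle y \rangle$-module. Since $X$ is free over the local ring $RQ$, Nakayama's lemma gives $X = \bigoplus_{u \in Q} uW$. Now $y$ sends $uW$ to $(yuy^{-1})W$, and for $u \in C_{Q}(y)$ its trace on $uW$ equals its trace on $W \cong M$. \hfill $\Box$

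\medskip
By a \emph{marked chain} we mean a pair
$$(x,\ Q_{0} < Q_{1} < \ldots < Q_{n}) \qquad \mbox{with} \qquad x \in Q_{0} \unlhd Q_{n},$$
where $n \geq 0$ and the $Q_{j}$ are $p$-subgroups of $G$ ($Q_{0}$ may be trivial). Its \emph{sign} is $(-1)^{n}$. The group $G$ acts on marked chains by conjugation. We call a marked chain \emph{exceptional} if $Q_{n} = \langle x \rangle$. This forces $n = 0$, so each $p$-element $x$ marks exactly one exceptional chain, and its sign is $+1$.

\medskip
\noindent {\bf Lemma 2.2:} \emph{There is a $G$-equivariant involution of the set of non-exceptional marked chains which keeps the mark $x$ and reverses the sign.}

\medskip
\noindent {\bf Proof:} Given such a chain, let $F$ be the Frattini subgroup of $Q_{n}$. Let $i \geq 0$ be the largest index with $F \not\leq Q_{i}$. If there is none, put $i = -1$ and $Q_{-1} = \langle x \rangle$. In either case $Q_{i}$ is a proper subgroup of $Q_{n}$, so that $L = Q_{i}F$ is also a proper subgroup of $Q_{n}$. Moreover $L \leq Q_{i+1}$, and $Q_{i} < L$ if $i \geq 0$.

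\medskip
If $L = Q_{i+1}$, delete this term. Otherwise, insert $L$ immediately before $Q_{i+1}$. The last term of the chain is unchanged. The first term changes only if $i = -1$. The new first term then contains $\langle x \rangle F$, so it contains $x$ and is normal in $Q_{n}$. Thus we obtain a non-exceptional marked chain of the opposite sign. The terms which do not contain $F$ have not been touched, so the new chain gives the same $L$, and repeating the operation restores the old chain. The construction commutes with conjugation. \hfill $\Box$

\medskip
\noindent {\bf Theorem 2.3:} \emph{Let $Q$ run over representatives of the conjugacy classes of $p$-subgroups of $G$.}

\medskip
\noindent i) \emph{The unique virtual projective $RG$-module affording $\Psi_{1,p,G}$ is
$$P_{1,p,G} = \sum_{Q} {\rm Ind}_{N_{G}(Q)}^{G}\left( P[{\rm St}_{p}(N_{G}(Q)/Q)] \right).$$}

\noindent ii) \emph{In the Green ring of $RG$,
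$$P_{1,p,G} - R = \sum_{Q \neq 1} {\rm Ind}_{N_{G}(Q)}^{G}\left( P[{\rm St}_{p}(N_{G}(Q)/Q)] - {\rm St}_{p}(N_{G}(Q)/Q) \right).$$}

\noindent iii) \emph{Both sums may be restricted to those $Q$ with $Q = O_{p}(N_{G}(Q))$.}

\medskip
\noindent {\bf Proof:} i) The sum is a virtual projective, so we need only evaluate its character at a $p$-regular element $y$. A marked chain of length $n$ with $Q_{0} = Q$ is the same thing as an element of $Q \times \Delta_{n}(N_{G}(Q)/Q)$. By Lemma 2.1, if $y$ normalizes $Q$, its trace on $P[{\rm St}_{p}(N_{G}(Q)/Q)]$ is therefore the sum of the signs of the $y$-fixed marked chains with $Q_{0} = Q$. Inducing and summing over $Q$, we obtain the sum of the signs of all $y$-fixed marked chains. By Lemma 2.2 only the exceptional ones survive, and there is one of these for each $p$-element of $C_{G}(y)$.

\medskip
\noindent ii) Consider the marked chains with $x = 1$. The permutation module on those of sign $+1$, minus the permutation module on those of sign $-1$, is
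$$\sum_{Q} {\rm Ind}_{N_{G}(Q)}^{G}({\rm St}_{p}(N_{G}(Q)/Q)).$$
By Lemma 2.2 this equals the permutation module on the one exceptional chain, which is $R$. Subtract this from i), and note that the terms with $Q = 1$ cancel.

\medskip
\noindent iii) It suffices to recall why ${\rm St}_{p}(H) = 0$ when $O = O_{p}(H) \neq 1$. Given a chain $1 = Q_{0} < \ldots < Q_{n}$ of $p$-subgroups of $H$, take the largest $i$ with $O \not\leq Q_{i}$. Delete $Q_{i}O$ if it occurs in the chain, and otherwise insert it after $Q_{i}$. This is an $H$-equivariant involution which changes the parity of $n$. \hfill $\Box$

\medskip
\noindent {\bf Remark 2.4:} The numerical identity behind i) is older than [9]. M{\o}ller ([6], Theorem 1.1) proved it for any group of automorphisms of $G$, using Euler characteristics of orbit categories. He notes that the case of the trivial group of automorphisms is contained in Theorem 6.3 of Hawkes, Isaacs and \"Ozaydin [3]. Cancelling chains in pairs is the method of Kn\"orr and Robinson [5], and also of [9]. The role of the Frattini subgroup goes back to P. Hall's work on M\"obius functions [2], and iii) is Quillen's contraction [7]. What Lemma 2.2 adds is that one pairing, applied directly to the chains which occur in the formula, does all the cancellation.

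\section{The multiplicities when $G = {\rm PSL}(2,q)$} %3

\medskip
For the moment $G$ is still arbitrary. Given a Brauer character $\phi$, define a class function of $G$ by $\phi^{\ast}(g) = \phi(g_{p^{\prime}})$, and put
$$\nu(\phi) = \langle \phi^{\ast},1 \rangle_{G}.$$
A $p$-regular element $y$ is the $p^{\prime}$-part of exactly $\Psi_{1,p,G}(y) = \Psi_{1,p,G}(y^{-1})$ elements of $G$. Hence, as was observed in Section 6 of [9], $\nu(\phi)$ is the coefficient of $\theta_{\phi}$ in $\Psi_{1,p,G}$ when $\phi$ is irreducible. By Theorem 2.3 it is an \emph{integer}, and $P_{1,p,G}$ is a module exactly when all these integers are non-negative.

\medskip
Now let $G = {\rm PSL}(2,q)$ and $d = \gcd(2,q-1)$. Let $U$ and $A$ be the images in $G$ of the upper unitriangular and the diagonal matrices of determinant one, and let $B$ be a non-split maximal torus. These subgroups are Abelian, with
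$$|U| = q, \qquad |A| = \frac{q-1}{d}, \qquad |B| = \frac{q+1}{d},$$
and $|G| = q(q+1)|A| = q(q-1)|B|$. The conjugates of $U$ generate $G$, and $G$ is doubly transitive on the $q+1$ points of the projective line, with point stabilizer $UA$.

\medskip
We recall the classical partition of $G$ (see [4], II.8.5). On the projective line over ${\rm GF}(q^{2})$, a non-identity element of $G$ fixes one rational point, two rational points, or a conjugate pair of irrational points. The elements with a given fixed set, together with the identity, form a conjugate of $U$, $A$ or $B$ respectively. Thus each non-identity element lies in exactly one member of a list consisting of
$$q+1 \mbox{ conjugates of } U, \quad \frac{q(q+1)}{2} \mbox{ of } A, \quad \mbox{and} \quad \frac{q(q-1)}{2} \mbox{ of } B.$$
(If $q \leq 3$ then $A = 1$, and we list it $q(q+1)/2$ times.)

\medskip
The list has $q(q+1)+1$ members. To sum a class function $\alpha$ over $G$, we may therefore sum it over each member, and then subtract $q(q+1)\alpha(1)$. Dividing by $|G|$, we find that
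$$\langle \alpha,1 \rangle_{G} = \frac{\langle \alpha,1 \rangle_{A} + \langle \alpha,1 \rangle_{B}}{2} - m(\alpha), \quad \mbox{where} \quad m(\alpha) = \frac{\alpha(1) - \langle \alpha,1 \rangle_{U}}{|A|}. \eqno(\ast)$$
If $\phi$ is the Brauer character of $V$ and $H$ is an Abelian subgroup of $G$, then $\langle \phi^{\ast},1 \rangle_{H} = \dim V^{H_{p^{\prime}}}$. Writing $m(\phi)$ for $m(\phi^{\ast})$, we have therefore proved:

\medskip
\noindent {\bf Theorem 3.1:} \emph{For every $p$ and $q$, and every $\mathbb{F}G$-module $V$ with Brauer character $\phi$, we have
$$\nu(\phi) = \frac{\dim V^{A_{p^{\prime}}} + \dim V^{B_{p^{\prime}}}}{2} - m(\phi), \qquad m(\phi) = \frac{\dim V - \dim V^{U_{p^{\prime}}}}{|A|}.$$}

\medskip
We need two facts about $m$. The second is the multiplicity one theorem of Gelfand and Graev [1] (see also [12]), and we reproduce the standard argument for it.

\medskip
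\noindent {\bf Lemma 3.2:} i) \emph{If $p$ does not divide $q$, and $V$ and $\phi$ are as above, then $m(\phi)$ is a non-negative integer, and $\dim V^{A_{p^{\prime}}} \geq |A|_{p}\, m(\phi)$.}

\medskip
\noindent ii) \emph{If $\chi$ is an ordinary irreducible character of $G$, then $m(\chi) \leq d$.}

\medskip
\noindent {\bf Proof:} The group $A$ acts faithfully on $U \cong {\rm GF}(q)$ as the group of multiplications by non-zero squares. Hence it permutes the non-trivial linear characters of $U$ in $d$ regular orbits.

\medskip
\noindent i) The $U$-eigenspaces of $V$ for these characters are permuted freely by $A$. Their sum is thus a free $\mathbb{F}A$-module, whose rank is $m(\phi)$. The fixed space of $A_{p^{\prime}}$ on this free module has dimension $|A|_{p}\, m(\phi)$.

\medskip
\noindent ii) Here $m(\chi)$ is the sum of the multiplicities in ${\rm Res}^{G}_{U}(\chi)$ of $d$ orbit representatives. Let $e \in \mathbb{K}U$ be the idempotent belonging to one of them. For $1 \neq a \in A$, the idempotents $e$ and $aea^{-1}$ are orthogonal, so that $eae = 0$. Each element of $G$ outside $UA$ lies in $UwU$ for some anti-diagonal $w$. Hence the algebra $e\mathbb{K}Ge$ is spanned by $e$ and the elements $ewe$. Interchanging the two diagonal entries of a matrix induces an anti-automorphism of $G$ which fixes each element of $U$ and each such $w$. This anti-automorphism is therefore the identity on $e\mathbb{K}Ge$, so that algebra is commutative. If $W$ affords $\chi$, then $e\mathbb{K}Ge$ maps onto ${\rm End}_{\mathbb{K}}(eW)$, and so $\dim eW \leq 1$. \hfill $\Box$

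\section{Non-negativity for ${\rm PSL}(2,q)$ and ${\rm SL}(2,q)$} %4

\medskip
\noindent {\bf Theorem 4.1:} \emph{For every prime $p$ and every prime power $q$, a projective $RG$-module affords $\Psi_{1,p,G}$ when $G = {\rm PSL}(2,q)$.}

\medskip
\noindent {\bf Proof:} We may assume that $p$ divides $|G|$, as otherwise the trivial module will do. Let $\phi$ be the Brauer character of a simple $\mathbb{F}G$-module $V$. We must show that $\nu(\phi) \geq 0$.

\medskip
If $p$ divides $q$, then $m(\phi) = 0$, and Theorem 3.1 gives the result. If not, then Theorem 3.1 and Lemma 3.2 i) give
$$\nu(\phi) \geq \left( \frac{|A|_{p}}{2} - 1 \right) m(\phi).$$
The right side is non-negative if $p$ divides $|A|$. It is at least $-\frac{1}{2}$ if $m(\phi) \leq 1$, which is enough because $\nu(\phi)$ is an integer.

\medskip
There remains the case that $UA$ is a $p^{\prime}$-group and $m(\phi) \geq 2$. We claim that $\phi$ then lifts to an ordinary character. By double transitivity, ${\rm Ind}_{UA}^{G}(1) = 1 + \chi_{0}$ with $\chi_{0}$ irreducible. The character $\theta_{\phi}$ does not contain $1$, since $\phi$ is non-trivial. It is not a multiple of $\chi_{0}$, since $\chi_{0}$ takes the value $-1$ on elements of order $p$. So $\theta_{\phi}$ has an irreducible constituent $\chi$ other than $1$ and $\chi_{0}$, and $\phi$ occurs in the reduction of $\chi$ modulo $p$.

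\medskip
Now $\langle \chi,1 \rangle_{UA} = 0$ and $UA$ is a $p^{\prime}$-group, so the reduction of $\chi$ has no trivial constituent. Since the conjugates of $U$ generate $G$, the group $U$ acts non-trivially on each composition factor, and each therefore contributes at least $1$ to $m(\chi)$. But $m(\chi) \leq 2 \leq m(\phi)$ by Lemma 3.2 ii). Hence $\phi$ is the whole of the reduction of $\chi$, as claimed.

\medskip
It follows that $m(\phi) = m(\chi)$, that $\dim V^{A_{p^{\prime}}} = \langle \chi,1 \rangle_{A}$, and that
$$\dim V^{B_{p^{\prime}}} = \langle \chi,1 \rangle_{B_{p^{\prime}}} \geq \langle \chi,1 \rangle_{B}.$$
Comparing Theorem 3.1 with $(\ast)$ for $\alpha = \chi$, we obtain $\nu(\phi) \geq \langle \chi,1 \rangle_{G} = 0$. \hfill $\Box$

\medskip
\noindent {\bf Corollary 4.2:} \emph{For every prime $p$ and every prime power $q$, a projective $RG$-module affords $\Psi_{1,p,G}$ when $G = {\rm SL}(2,q)$.}

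\medskip
\noindent {\bf Proof:} Let $V$ be a simple $\mathbb{F}G$-module with Brauer character $\phi$, so that $Z = Z(G)$ acts on $V$ by scalars. If $Z$ acts trivially, then $\phi^{\ast}$ is inflated from the corresponding function on $G/Z$, and $\nu(\phi) \geq 0$ by Theorem 4.1. Otherwise, some $p$-regular $z \in Z$ acts non-trivially. Then there is a root of unity $\zeta \neq 1$ with $\phi^{\ast}(zg) = \zeta\phi^{\ast}(g)$ for all $g \in G$, and so $\nu(\phi) = 0$. \hfill $\Box$

\medskip
\noindent {\bf Remark 4.3:} The same argument proves the conjecture for ${\rm PGL}(2,q)$ and ${\rm GL}(2,q)$, for all $p$ and $q$. The group ${\rm PGL}(2,q)$ has the same kind of partition, with $|A| = q-1$ and $|B| = q+1$, and the proofs of Theorem 3.1 and Lemma 3.2 apply with $d$ replaced by $1$. When $p$ does not divide $q$, we then have $m(\phi) \leq 1$ for every irreducible Brauer character $\phi$, since $\phi$ occurs in the reduction of some ordinary irreducible character. So the last case in the proof of Theorem 4.1 does not arise. We pass to ${\rm GL}(2,q)$ as in Corollary 4.2.

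\medskip
\begin{center} {\bf References} \end{center}

\noindent [1] Gelfand, I.M. and Graev, M.I., \emph{Construction of irreducible representations of simple algebraic groups over a finite field}, Doklady Akademii Nauk SSSR, {\bf 147}, (1962), 529-532.

\medskip
\noindent [2] Hall, P., \emph{The Eulerian functions of a group}, Quarterly Journal of Mathematics, {\bf 7}, (1936), 134-151.

\medskip
\noindent [3] Hawkes, T., Isaacs, I.M. and \"Ozaydin, M., \emph{On the M\"obius function of a finite group}, Rocky Mountain Journal of Mathematics, {\bf 19}, (1989), 1003-1034.

\medskip
\noindent [4] Huppert, B., \emph{Endliche Gruppen I}, Springer, Berlin, (1967).

\medskip
\noindent [5] Kn\"orr, R. and Robinson, G.R., \emph{Some remarks on a conjecture of Alperin}, Journal of the London Mathematical Society (2), {\bf 39}, (1989), 48-60.

\medskip
\noindent [6] M{\o}ller, J.M., \emph{Euler characteristics of centralizer subcategories}, arXiv:1502.01317, (2015).

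\medskip
\noindent [7] Quillen, D., \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Advances in Mathematics, {\bf 28}, (1978), 101-128.

\medskip
\noindent [8] Reynolds, W.F., \emph{Blocks and normal subgroups of finite groups}, Nagoya Mathematical Journal, {\bf 22}, (1963), 15-32.

\medskip
\noindent [9] Robinson, G.R., \emph{A generalized character related to the $p$-local structure and representation theory of a finite group}, arXiv:2505.03976, (2025).

\medskip
\noindent [10] Robinson, G.R., \emph{Elements of the Green ring related to Alperin's weight conjecture}, arXiv:2610.27988, (2026).

\medskip
\noindent [11] Serre, J.-P., \emph{Linear Representations of Finite Groups}, Graduate Texts in Mathematics, {\bf 42}, Springer, New York, (1977).

\medskip
\noindent [12] Steinberg, R., \emph{Lectures on Chevalley Groups}, Yale University, (1968).

\medskip
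\noindent [13] Webb, P.J., \emph{Subgroup complexes}, in: The Arcata Conference on Representations of Finite Groups, Proceedings of Symposia in Pure Mathematics, {\bf 47}, (1987), 349-365.

\end{document}
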